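\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\Box$\vspace*{1mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}

\title{Affine modules and central sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The central sequences of an extremal finite index subfactor form a Hilbert affine module over its planar algebra. For every subfactor planar algebra, we determine up to weak equivalence which modules arise in this way. As consequences, amenability is equivalent to the statement that property $\Gamma$ always implies relative property $\Gamma$, and property (T) is equivalent to a gap in the central sequence angles of Bisch and Nicoara. At every index greater than $4$, we list all the sets of central sequence angles of subfactors with principal graph $A_\infty$.
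\end{abstract}
\maketitle

\section{Introduction}
A hyperfinite subfactor with amenable standard invariant is determined by that invariant \cite{Pop94}. Beyond amenability one needs analytic invariants as well, and central sequences are a natural source of them. Bisch \cite{Bis90,Bis94} studied the relative central sequence algebra $M'\cap N^\omega$ of a subfactor $N\subset M$. Recently, Bisch and Nicoara \cite{BN} introduced the set $\Theta_\omega(N\subset M)$ of angles between $N'\cap N^\omega$ and $M'\cap M^\omega$. With it they distinguished a continuum of hyperfinite subfactors with principal graph $A_\infty$ at every integer index $n\geq5$ and, building on \cite{WW}, at every real index $\geq20$. At integer index they also showed that, inside a suitable short interval, the angles can form an arbitrary nonempty compact set.

Affine modules \cite{Jon01,JR}, on the other hand, depend only on the planar algebra. Das, Ghosh and Gupta \cite{DGG} identified the affine morphisms at level zero with the fusion algebra. They asked about modules of weight zero in infinite depth, and about a tensor product of affine modules. It is now known that Hilbert affine modules form a unitary Drinfeld center \cite{DGG2,GJ,NY,PSV}, and that their weight zero parts are the admissible representations of Popa and Vaes \cite{PV}.

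The angle operator of \cite{BN} is the action of an affine morphism on the weight zero part of a module built from $N^\omega$. This leads to the following problem.

\smallskip
\noindent{\em Given a subfactor planar algebra $P$, which affine $P$-modules, and which sets of angles, come from the central sequences of subfactors with planar algebra $P$?}
\smallskip

We solve it for modules, up to weak equivalence and for every $P$. A module occurs exactly when it weakly contains the trivial module, its own conjugate and its own tensor square. For Temperley--Lieb planar algebras we convert this into an explicit list of sets of angles. The restrictions apply to all subfactors, including hyperfinite ones. The subfactors we construct are not hyperfinite, so we do not settle Popa's conjecture that a non-amenable standard invariant never determines a hyperfinite subfactor (see \cite[Problem 5.4.7]{Pop94} and \cite{BN}).

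Our models from group theory are the Gaussian construction of Connes and Weiss \cite{CW} and Jones's converse to Ocneanu's theorem \cite{Jon83}. In place of Gaussian variables we use Shlyakhtenko's semicircular systems \cite{Shl}. A related use of central sequences to produce braidings appears in \cite{CJP}.

The paper is organized as follows.

Section \ref{prelim} recalls affine modules in the form of half-braidings, and defines the module of central sequences.

Section \ref{main} proves the classification, Theorem \ref{mt}. We first obtain the restrictions. We then extend a category of bimodules along a semicircular system, and iterate this extension.

Section \ref{rigid} derives the characterizations of amenability and property (T). It also shows that, for a hyperfinite subfactor, the spectrum on central sequences contains that of the principal graph.

Section \ref{TL} treats principal graph $A_\infty$. A nonempty set of angles turns out to be the union of a fixed interval and a set which, in a suitable coordinate, is an arbitrary closed semigroup. We end with some questions.

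\section{Preliminaries}\label{prelim}
\subsection{Planar algebras and subfactors}
Apart from ultrapowers, all factors are of type $\mathrm{II}_1$ with separable predual and trace $\tau$. Tensor products of bimodules are Connes tensor products. For bounded vectors $y,y'$ in a bimodule, $y^*y'$ denotes the right operator valued inner product.

Let $\cC$ be a rigid $C^*$-tensor category with simple unit $\one$, countable set of irreducibles $\Irr\cC$, dimension $d$ and unnormalized categorical trace $\Tr$. A {\em realization} of $\cC$ on $N$ is a fully faithful unitary tensor functor into $N$-bimodules which sends each $Y$ to a bimodule of left and right dimension $d(Y)$. Realizations always exist \cite{Pop95,BHP}. We usually identify $\cC$ with its image.

Let $N\subset M$ be extremal, with index $\lambda$, planar algebra $P$ and principal graph $\Gamma$. The $N$-bimodule $L^2(M)$ generates a category $\cC_P$, realized on $N$. Conversely, in any realization of $\cC_P$, the image of the $Q$-system $L^2(M)$ defines an extremal subfactor with planar algebra $P$. Multiplication by $L^2(M)$ on $\ell^2(\Irr\cC_P)$ is the matrix $\Gamma\Gamma^t$, and $P$ is {\em amenable} if $\|\Gamma\|^2=\lambda$.

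\subsection{Affine modules}\label{aff}
A {\em half-braiding} on an $N$-bimodule $V$ is a family of unitary bimodule maps $\sigma_Y:Y\ot V\to V\ot Y$, natural in $Y\in\cC$, with $\sigma_{Y\ot Z}=(\sigma_Y\ot1)(1\ot\sigma_Z)$. If $V$ is a direct sum of objects of $\cC$, we call $(V,\sigma)$ an {\em affine module}. By \cite{GJ,PSV}, affine modules correspond to Hilbert space representations of the tube algebra and, for $\cC=\cC_P$, to Hilbert affine $P$-modules.

The representation lives on the spaces $V(A):=\Hom(A,V)$, with $\ip vw=\Tr(w^*v)$. A morphism $T\in\Hom(Y\ot A,B\ot Y)$ gives an affine morphism $[T]:V(B)\to V(A)$ by closing the $Y$-string around the annulus. The {\em coefficient} of $v\in V(A)$ is the family
\[
\varphi_v(Y):=(v^*\ot1)\,\sigma_Y\,(1\ot v)\in\Hom(Y\ot A,A\ot Y).
\]
For $T\in\Hom(Y\ot A,A\ot Y)$ it satisfies
\begin{equation}\label{coef}
\ip{[T]v}{v}=\Tr(\varphi_v(Y)^*T).
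\end{equation}
The fusion algebra acts on the weight zero space $V(\one)$. For $\cC=\cC_P$, we write $\mathbf x$ for the action of $L^2(M)$ and $\Sp V$ for its spectrum.

We write $V\prec V'$ for weak containment of representations. It holds if and only if, for all $v$ in a generating set of $V$, $\varphi_v$ is a pointwise limit of finite sums of coefficients of $V'$. It implies $\Sp V\subset\Sp V'$.

The tensor product $V\ot U$ has the half-braiding $(1\ot\sigma^U)(\sigma^V\ot1)$. It is generated by elementary tensors, and
\begin{equation}\label{prod}
\varphi_{v\ot u}(Y)=(1\ot\varphi_u(Y))(\varphi_v(Y)\ot1).
\end{equation}
Hence tensor products preserve weak containment.

The conjugate bimodule $\bar V$ has the half-braiding $\bar\sigma_Y$ conjugate to $\sigma_{\bar Y}^{-1}$. For affine modules this does not depend on the realization, because left and right dimensions agree. Naturality with respect to $\mathrm{ev}:\bar y'\ot y\mapsto y'^*y$ gives $(1\ot\mathrm{ev})(\sigma_{\bar Y}\ot1)=(\mathrm{ev}\ot1)(1\ot\sigma_Y^{-1})$. Applying this to $\bar y'\ot\eta\ot y$ and pairing with $\xi$, we get, for bounded vectors,
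\begin{equation}\label{conj}
\ip{\bar\sigma_Y(y\ot\bar\xi)}{\bar\eta\ot y'}=\ip{\eta\ot y}{\sigma_Y(y'\ot\xi)}.
\end{equation}

For any $N$-bimodule $K$, the bimodule $I(K):=\bigoplus_{Z\in\Irr\cC}Z\ot K\ot\bar Z$ has the regular half-braiding of \cite{NY}. The component of $\sigma_Y$ from the summand $Z$ to the summand $Z'$ is $\sum_T T^*\ot1\ot T'$. Here $T$ runs over an orthonormal basis of isometries $Z'\to Y\ot Z$, and $T':\bar Z\to\bar Z'\ot Y$ is the rotation of $T$, rescaled to an isometry. We set $\cR:=I(L^2(N))$. Its weight zero space is the regular representation of the fusion algebra.

\subsection{Central sequences}
Fix a free ultrafilter $\omega$ on $\mathbb N$ and put $N_\omega=N'\cap N^\omega$. For $Y\in\cC$, let $Y^\omega$ be the Hilbert space generated, with limits along $\omega$, by the uniformly bounded sequences of bounded vectors of $Y$. The maps $y\ot a\mapsto(ya_n)$ and $a\ot y\mapsto(a_ny)$ are isometric. They are onto because $Y$ has finite left and right bases. We obtain a half-braiding
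\[
Y\ot L^2(N^\omega)\cong Y^\omega\cong L^2(N^\omega)\ot Y .
\]
By Frobenius reciprocity, it restricts to the closed span $\cH(N)$ of the sub-bimodules of $L^2(N^\omega)$ which belong to $\cC$. We call $\cH(N)$ the {\em affine module of central sequences}. Its weight zero space is $L^2(N_\omega)$.

Call $v\in\Hom(A,\cH(N))$ {\em bounded} if it sends bounded vectors into $N^\omega$. Such $v$ are dense. Indeed, if $(b_i)$ is a right basis of $A$, then $\sum_iv(b_i)v(b_i)^*\in L^1(N^\omega)$ commutes with $N$, and we may multiply $v$ on the left by its spectral projections. For bounded $v$, write $v(x)=(v_n(x))_n$. Then
\begin{equation}\label{lim}
\ip{\varphi_v(Y)(y\ot x)}{x'\ot y'}=\lim_{n\to\omega}\ip{y\,v_n(x)}{v_n(x')\,y'}.
\end{equation}
In particular, for $a\in N_\omega$ and irreducible $Y$, the scalars $\varphi_{a}(Y)$ and $\varphi_{a^*}(Y)$ are complex conjugates.

Now let $\cC=\cC_P$, and let $(m_i)$ be a Pimsner--Popa basis of $M$ over $N$. For $a\in N_\omega$, equation \eqref{lim} gives $\ip{\mathbf xa}a=\sum_i\ip{m_ia}{am_i}$. Hence
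\begin{equation}\label{dir}
\sum_i\|[m_i,a]\|_2^2=2\ip{(\lambda-\mathbf x)a}{a}.
\end{equation}
If $N\subset M$ is irreducible, \cite[Remark 3.3]{BN} therefore identifies the angle operator with $1-\mathbf x/\lambda$. The angles are defined by its spectrum on the orthogonal complement of its kernel, so
\begin{equation}\label{angles}
\Theta_\omega(N\subset M)=\left\{\theta\in[0,\pi/2):\ \lambda\cos^2\theta\in\overline{\Sp\cH(N)\setminus\{\lambda\}}\right\}.
\end{equation}

\section{The affine module of central sequences}\label{main}
We will prove the following.

\begin{thm}\label{mt}
Let $V$ be a separable affine module over $\cC$. The following are equivalent.
\begin{enumerate}
\item $V$ is weakly equivalent to $\cH(N)$ for some realization of $\cC$ on a factor $N$.
\item $V$ is weakly equivalent to $\cH(N)$ for some realization of $\cC$ on a McDuff factor $N$.
\item $\one\prec V$, $\ \bar V\prec V$ and $V\ot V\prec V$.
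\end{enumerate}
\end{thm}

\subsection{Products of central sequences}
\begin{prop}\label{nec}
In any realization, $\cH(N)$ contains $\one$ and is isomorphic to its conjugate. For bounded $v$ and $u$, the family $\varphi_{v\ot u}$ is a coefficient of $\cH(N)$. In particular, $\cH(N)\ot\cH(N)\prec\cH(N)$.
\end{prop}
\begin{pf}
The trivial module is $L^2(N)$. The map $\bar a\mapsto a^*$ intertwines the half-braidings, by \eqref{conj} and the identity $\ip{by}{y'a}=\ip{ya^*}{b^*y'}$ for $a,b\in N$.

Let $v$ and $u$ be defined on $A$ and $B$. Consider the bounded double sequences $v_n(x)u_m(z)$, and take limits first in $n$ and then in $m$. In this limit, $x\ot z\mapsto v_n(x)u_m(z)$ is balanced and bimodular. For fixed $m$, equation \eqref{lim} gives
\[
\lim_n\ip{y\,v_n(x)u_m(z)}{v_n(x')u_m(z')\,y'}
=\ip{\varphi_v(Y)(y\ot x)\,u_m(z)}{x'\ot u_m(z')y'} .
\]
Write $\varphi_v(Y)(y\ot x)$ as a finite sum of elementary tensors of bounded vectors, and apply \eqref{lim} to $u$. The limit in $m$ is
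\[
\ip{(1\ot\varphi_u(Y))(\varphi_v(Y)\ot1)(y\ot x\ot z)}{x'\ot z'\ot y'} .
\]
It suffices to test bimodularity and these coefficients on bases of $A$, $B$ and the irreducibles $Y$, and on a countable dense subset of the unit ball of $N$. These countably many iterated limits are all attained along one sequence $(n_k,m_k)$. This sequence defines a bounded intertwiner $A\ot B\to\cH(N)$ with coefficient \eqref{prod}.
\end{pf}

\subsection{Semicircular extensions}
Fix a realization on $N$, and a separable $N$-bimodule $W$ with a half-braiding. Here $W$ need not be a sum of objects of $\cC$. Assume that $W$ contains a bounded vector $\xi$ whose left and right inner products with itself both equal $1$.

Put $H=(W\oplus\bar W)^{\oplus\infty}$, and let $J$ be its natural conjugation. Let $\cF(H)=\bigoplus_{n\geq0}H^{\ot n}$ be the Fock space, with left and right creation operators $\ell$ and $r$. Let $\tilde N$ be generated by $N$ and the operators $s(\eta)=\ell(\eta)+\ell(J\eta)^*$, for $\eta$ bounded on both sides. By \cite{Shl} (see also \cite{KV}), $\tilde N$ has a faithful normal trace extending $\tau$, with $L^2(\tilde N)=\cF(H)$. Right multiplication by $s(\eta)$ is $r(\eta)+r(J\eta)^*$.

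For $Y\in\cC$, use the half-braiding to identify
\[
\tilde Y:=Y\ot\cF(H)\cong\cF(H)\ot Y .
\]
The first description gives a right action of $\tilde N$, and the second gives a left action. Let $E$ be the projection of $\tilde Y$ onto its degree zero part $Y$, and put $K_Yy=\ell(\xi)^*\sigma_Y(y\ot\xi)$. Let $\xi_i$ be the vector $\xi$ in the $i$-th copy of $W$, and put $c_i=s(\xi_i)$.

\begin{lem}\label{ext}
The algebra $\tilde N$ is a factor, and $Y\mapsto\tilde Y$ is a realization of $\cC$ on it. For $\zeta\in\tilde Y$ and $n\geq1$,
\begin{equation}\label{est}
\|\zeta-K_YE\zeta\|\leq\frac7{\sqrt n}\|\zeta\|+\frac2n\sum_{i=1}^n\|c_i\zeta-\zeta c_i\| .
\end{equation}
\end{lem}
\begin{pf}
We first check that the two actions commute. On $\tilde Y$, left and right creation operators commute, and a creation operator on one side commutes with an annihilation operator on the other side in positive degree. So the commutator of $\ell(\eta)+\ell(J\eta)^*$ with $r(\eta')+r(J\eta')^*$ lives in degree zero. There its matrix coefficients are
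\[
\ip{\sigma_Y(y\ot\eta')}{J\eta\ot y'}-\ip{\eta\ot y}{\sigma_Y(y'\ot J\eta')} ,
\]
which vanish by \eqref{conj}. Thus $\tilde Y$ is an $\tilde N$-bimodule, with the same left and right dimensions as $Y$. Naturality and multiplicativity of $\sigma$ make $Y\mapsto\tilde Y$ a unitary tensor functor.

The operator $\zeta\mapsto c_i^*\zeta c_i$ equals
\[
K_YE+r(\xi_i)\ell(\xi_i)^*+\ell(\xi_i)^*r(\bar\xi_i)^*+\ell(\bar\xi_i)r(\xi_i)+\ell(\bar\xi_i)r(\bar\xi_i)^* .
\]
If $t_1,\dots,t_n$ are isometries with orthogonal ranges and $b_1,\dots,b_n$ are contractions, then $\|\sum t_ib_i\|\leq\sqrt n$. Hence the average of the displayed operators over $i\leq n$ is within $4/\sqrt n$ of $K_YE$. In the same way, the average of the $c_i^*c_i$ is within $3/\sqrt n$ of $1$. Since $\|c_i\|\leq2$, this proves \eqref{est}.

Letting $n\to\infty$, we see that every $\tilde N$-central vector of $\tilde Y$ lies in $Y$, and so comes from $\Hom(\one,Y)$. For $Y=\one$ this says that $\tilde N$ is a factor. By Frobenius reciprocity, it also shows that the functor is full.
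\end{pf}

\begin{cor}\label{gap}
There are a realization of $\cC$ on a factor $N_0$, finitely many elements $c_i\in N_0$ and a constant $C$ with the following property. For every vector $\zeta$ in any direct sum of objects of $\cC$, there is an $N_0$-central vector $\zeta'$ with $\|\zeta-\zeta'\|^2\leq C\sum_i\|c_i\zeta-\zeta c_i\|^2$.
\end{cor}
\begin{pf}
Start from any realization on $N$. Apply Lemma \ref{ext} to $W=I(L^2(N)\ot_\C L^2(N))$, with $\xi=1\ot1$ in the summand $Z=\one$, and put $N_0=\tilde N$. For irreducible $Y$, the vector $\sigma_Y(y\ot\xi)$ lies in the summand $Z=Y$. So $K_Y=0$ if $Y\neq\one$, while $K_\one$ is the projection onto $\C1$.

Now use \eqref{est} with $n=196$, after subtracting the scalar part of $\zeta$ when $Y=\one$. This gives the inequality on each irreducible, with a constant independent of $Y$. It then holds on direct sums.
\end{pf}

\subsection{Proof of Theorem \ref{mt}}
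\begin{prop}\label{real}
Let $W$ be a separable affine module with $W(\one)\neq0$. There is a realization of $\cC$ on a McDuff factor $N$ such that
\[
W\prec\cH(N)\qquad\text{and}\qquad\cH(N)\ominus L^2(N)\prec\bigoplus_{n\geq1}(W\oplus\bar W)^{\ot n}.
\]
\end{prop}
\begin{pf}
Let $F_0$ be the realization on $N_0$ given by Corollary \ref{gap}. Given a realization $F_k$ on $N_k$, apply Lemma \ref{ext} to $F_k(W)$, taking for $\xi$ a central unit vector. This gives a realization $F_{k+1}$ on $N_{k+1}\supset N_k$. Let $N$ be the tracial closure of $\bigcup N_k$, and put
\[
F(Y):=\overline{\textstyle\bigcup_kF_k(Y)}=F_0(Y)\ot_{N_0}L^2(N)\cong L^2(N)\ot_{N_0}F_0(Y).
\]
The projection of an $N$-central vector onto $F_k(Y)$ is $N_k$-central, so it comes from $\Hom(\one,Y)$. Thus $F$ is a realization.

The displayed isomorphism is a half-braiding on the $N_0$-bimodule $L^2(N)$. By construction, its restriction to $L^2(N_k)$ is the affine module $\cF(H)^{\ot k}$, where $H=(W\oplus\bar W)^{\oplus\infty}$. Hence $L^2(N)\ominus L^2(N_0)$ is a direct sum of tensor products of one or more copies of $W$ and $\bar W$.

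{\em The first containment.} Let $v\in W(A)$. For a bounded vector $x\in F_l(A)$ and $k\geq l$, put $v_k(x)=s(F_k(v)x)\in N_{k+1}$, using the first copy of $W$. These elements are bounded uniformly in $k$, and $v_k$ is $N_k$-bimodular. So $(v_k)$ defines an intertwiner $F(A)\to L^2(N^\omega)$. By \eqref{lim} and the definition of the left action in Lemma \ref{ext}, its coefficient is $\varphi_v$.

At each stage, the elements $c_1,c_2\in N_{k+1}$ commute with $N_k$ and satisfy $\|[c_1,c_2]\|_2=\sqrt2$. So $N_\omega$ is not abelian, and $N$ is McDuff.

{\em The second containment.} Let $v:F(A)\to L^2(N^\omega)\ominus L^2(N)$ be a bounded intertwiner; these are dense. Let $(b_i)$ be a right basis of $F_0(A)$. The vectors
\[
\zeta_n=\sum_iv_n(b_i)\ot\bar b_i\in L^2(N)\ot_{N_0}F_0(\bar A)
\]
are asymptotically $N_0$-central. The ambient bimodule is a direct sum of objects of $\cC$, so Corollary \ref{gap} gives central vectors $\zeta'_n$ with $\|\zeta_n-\zeta_n'\|\to0$. Then $w_n(x):=(1\ot\mathrm{ev})(\zeta_n'\ot x)$ defines $N_0$-intertwiners $F_0(A)\to L^2(N)$ with $\|w_n(x)-v_n(x)\|_2\to0$ for each bounded vector $x$.

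Since $v_n(x)\to0$ weakly, the component of $w_n$ in the finite dimensional space $\Hom(A,\one)$ tends to zero, and we discard it. Morphisms of $\cC$ are determined by their values on vectors at level $0$. So \eqref{lim} shows that $\varphi_{w_n}\to\varphi_v$ pointwise along $\omega$. Each $\varphi_{w_n}$ is a coefficient of $L^2(N)\ominus L^2(N_0)$, which proves the claim.
\end{pf}

\noindent{\em Proof of Theorem \ref{mt}:} Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{nec}. If (3) holds, apply Proposition \ref{real} to $W=\one\oplus V$. Every tensor power of $W\oplus\bar W$ is weakly contained in $V$, so $V\prec\cH(N)\prec V$.\qed

\section{Amenability and property (T)}\label{rigid}
In this section $P$ is the planar algebra of an extremal subfactor of index $\lambda$.

\begin{thm}\label{amen}
The following are equivalent.
\begin{enumerate}
\item $P$ is amenable.
\item Every subfactor $N\subset M$ with planar algebra $P$ and $N_\omega\neq\C$ has $M'\cap N^\omega\neq\C$.
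\item Every subfactor $N\subset M$ with planar algebra $P$ and $N$ McDuff has $M'\cap N^\omega\neq\C$.
\end{enumerate}
Moreover, every $P$ is the planar algebra of a subfactor with $N$ McDuff and $\Sp\cH(N)=\Sp(\Gamma\Gamma^t)\cup\{\lambda\}$.
\end{thm}
\begin{pf}
Apply Proposition \ref{real} to $W=\cR$. An intertwiner into the summand $Z\ot\bar Z$ of $\cR$ has its coefficient supported on the finitely many irreducibles in $Z\ot\bar Z$. The corresponding coefficients of $\bar\cR$ are finitely supported too. By \eqref{prod}, the weight zero space of $(\cR\oplus\bar\cR)^{\ot n}$ has a total set of vectors $\zeta$ with finitely supported coefficients, for every $n\geq1$.

For such a $\zeta$ there is a finitely supported $f\in\ell^2(\Irr\cC_P)$ with $\ip{p(\mathbf x)\zeta}\zeta=\ip{p(\Gamma\Gamma^t)\delta_\one}f$ for all polynomials $p$. So its spectral measure is supported on $\Sp(\Gamma\Gamma^t)$. Therefore the spectrum of $\mathbf x$ on $L^2(N_\omega)\ominus\C$ lies in $\Sp(\Gamma\Gamma^t)$. Together with $\cR\prec\cH(N)$, this gives the last assertion. If $\|\Gamma\|^2<\lambda$, then \eqref{dir} also gives $M'\cap N^\omega=\C$. Hence (3) implies (1). Clearly (2) implies (3).

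Assume (1), and take $a\in N_\omega$ with $\tau(a)=0$ and $\|a\|_2=1$. The product of $a^*$ and $a$ formed in Proposition \ref{nec} is an element $b\in N_\omega$ with $\tau(b)=0$, $\|b\|_2=1$ and $\varphi_b=|\varphi_a|^2\geq0$. Thus $\ip{\mathbf x^nb}b\geq\ip{(\Gamma\Gamma^t)^n\delta_\one}{\delta_\one}$ for all $n$. It follows that $\lambda=\|\Gamma\|^2$ is in the spectrum of $\mathbf x$ on $L^2(N_\omega)\ominus\C$.

Let $\varepsilon>0$. The quadratic form \eqref{dir} is invariant under the adjoint. So there is a self-adjoint $a=(a_n)\in N_\omega$ with $\tau(a)=0$, $\|a\|_2=1$ and $\sum_i\|[m_i,a]\|_2^2<\varepsilon$. Its operator norm is not controlled, and we correct this with the central limit theorem.

Choose $r$ with $|\tau(e^{ia/\sqrt r})|^r<0.65$, which is possible since $e^{-1/2}<0.65$. Let $G\subset N$ be finite. Choose $n_1,\dots,n_r$ successively along $\omega$ so that the following hold to any desired accuracy:
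\begin{itemize}
\item the $a_{n_j}$ commute with $G$ and with each other;
\item they are independent, each with the distribution of $a$;
\item for each $i$, the vectors $[m_i,a_{n_j}]$ are mutually orthogonal, of norm $\|[m_i,a]\|_2$.
\end{itemize}
This is possible because a central sequence converges weakly to its trace. Put $z=r^{-1/2}\sum_ja_{n_j}$ and $u=e^{iz}$. We have $\|[m,u]\|_2\leq\|[m,z]\|_2$ for all $m\in M$. So $u$ almost commutes with $G$, and it satisfies $\sum_i\|[m_i,u]\|_2^2<2\varepsilon$ and $|\tau(u)|<0.7$. Letting $G$ increase and $\varepsilon\to0$ gives a non-scalar unitary in $M'\cap N^\omega$.
\end{pf}

Recall from \cite{PV,NY} that $P$ has property (T) exactly when $\lambda$ is isolated in the spectrum $\Sigma_u$ of $\mathbf x$ in the universal $C^*$-algebra of $\cC_P$. The set $\Sigma_u$ is the closure of the union of the sets $\Sp V$ over all affine modules $V$. The following is an analogue of the theorem of Connes and Weiss \cite{CW}.

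\begin{cor}
For irreducible $P$, the following are equivalent.
\begin{enumerate}
\item $P$ has property (T).
\item The central sequence angles of all subfactors with planar algebra $P$ have a common positive lower bound.
\item No subfactor with planar algebra $P$ has $0$ as a central sequence angle.
\end{enumerate}
\end{cor}
\begin{pf}
By \eqref{angles}, (1) implies (2), and (2) clearly implies (3). A suitable countable direct sum of cyclic modules is a separable $W$ with $\Sp W=\Sigma_u$. Proposition \ref{real} then gives a subfactor with $\Sp\cH(N)=\Sigma_u$, so (3) implies (1).
\end{pf}

We record a consequence of Proposition \ref{nec} for repeated use. Let $\mathcal M(N)$ be the pointwise closed convex hull of the functions $\varphi_a:\Irr\cC\to\C$, where $a\in N_\omega$ and $\|a\|_2=1$. Then {\em $\mathcal M(N)$ is closed under pointwise products}. Each of its elements defines a state on the fusion algebra, in which the distribution of $\mathbf x$ is supported on $\Sp\cH(N)$.

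\begin{prop}\label{hyp}
If $N$ is hyperfinite, then $\Sp\cH(N)\supset\Sp(\Gamma\Gamma^t)$.
\end{prop}
\begin{pf}
Let $A_k$ be increasing matrix subalgebras which generate $N$. An irreducible $Y\neq\one$ has no nonzero $(A_k'\cap N)$-central vector. Given a bounded unit vector $y\in Y$, averaging therefore yields unitaries $u_k\in A_k'\cap N$ with $\mathrm{Re}\ip{yu_k}{u_ky}\leq1/2$. With $u=(u_k)$, the function $(1+\varphi_u)/2\in\mathcal M(N)$ has modulus at most $1$ everywhere and less than $1$ at $Y$.

Products of powers of these functions converge pointwise to $\delta_\one$. So $\delta_\one\in\mathcal M(N)$. It defines the canonical trace, which is faithful in the regular representation.
\end{pf}

\section{Subfactors with principal graph $A_\infty$}\label{TL}
Fix $h>0$, and put $q=e^h$, $\delta=2\cosh h$ and $\lambda=\delta^2$. For $s\in[0,h]$, define $y_s$ and $\theta(s)$ by
\[
y_s=2\cosh(h-s),\qquad\cos\theta(s)=y_s/\delta .
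\]

\begin{thm}\label{list}
The sets $\Theta_\omega(N\subset M)$ of subfactors of index $\lambda$ with principal graph $A_\infty$ are exactly the following:
\begin{enumerate}
\item the empty set;
\item the interval $[0,\pi/2)$;
\item the sets $\theta(S)\cup[\arccos(2/\delta),\pi/2)$, where $S\subset(0,h]$ is compact, contains $h$, and is closed under $(s,s')\mapsto\min(s+s',h)$.
\end{enumerate}
Each of them occurs with $N$ McDuff. The empty set does not occur for hyperfinite subfactors.
\end{thm}

\subsection{The restrictions on the angles}
Let $U_j$ be the Chebyshev polynomials, with $U_j(t+t^{-1})=(t^{j+1}-t^{-j-1})/(t-t^{-1})$. They are orthonormal for the semicircle law on $[-2,2]$. A compactly supported signed measure $\mu$ is determined by the numbers $\int U_j\,d\mu$, which we call its {\em moments}.

\begin{lem}\label{mom}
\begin{enumerate}
\item A compactly supported positive measure whose moments grow at most polynomially is supported on $[-2,2]$.
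\item An exponentially decaying real sequence is the moment sequence of a signed measure on $[-2,2]$ with real analytic density with respect to the semicircle law.
\item Let $s,s'\in(0,h)$ and $\gamma_j=U_j(y_s)U_j(y_{s'})/U_j(\delta)$. If $s+s'\geq h$, then $(\gamma_j)$ is bounded. If $s+s'<h$, it is the moment sequence of a signed measure on $[-2,2]\cup\{y_{s+s'}\}$ with a positive atom at $y_{s+s'}$.
\end{enumerate}
\end{lem}
\begin{pf}
For (1), use $U_j^2=\sum_{i\leq j}U_{2i}$ and the exponential growth of $|U_j|$ outside $[-2,2]$. For (2), the sequence $(\gamma_j)$ has the density $\sum_j\gamma_jU_j$.

For (3), put $t=e^{h-s}$, $t'=e^{h-s'}$ and $u=tt'/q$. The numbers $u/q^2$, $t/(t'q)$ and $t'/(tq)$ are all less than $1$. Hence $\gamma_j=\kappa u^{j+1}+O(\rho^j)$ for some $\kappa>0$ and $\rho<1$. This is bounded if $u\leq1$. If $u>1$, then $\gamma_j-\kappa(u-u^{-1})U_j(y_{s+s'})$ decays exponentially, and (2) applies.
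\end{pf}

\begin{prop}\label{restr}
Let $N\subset M$ have index $\lambda$ and principal graph $A_\infty$, and put $\Sigma=\Sp\cH(N)$. If $\Sigma\neq\{\lambda\}$, then $[0,4]\subset\Sigma$. If $s,s'>0$, $s+s'<h$ and $y_s^2,y_{s'}^2\in\Sigma$, then $y_{s+s'}^2\in\Sigma$.
\end{prop}
\begin{pf}
We have $\Sigma\subset[0,\lambda]$, and the irreducibles of $\cC_P$ act as $U_{2k}(\sqrt{\mathbf x})$ for $k\geq0$. If $y^2\in\Sigma$, approximate eigenvectors show that $f_y(k)=U_{2k}(y)/U_{2k}(\delta)$ belongs to $\mathcal M(N)$.

Suppose $0\leq y<\delta$. Then $f_y$ decays exponentially, and so does $U_{2k}(\delta)f_y(k)^m$ for large $m$. Apply Lemma \ref{mom}(2) to these even moments, with the odd moments zero. The resulting density is analytic and nonzero. So the distribution of $\mathbf x$ in the state $f_y^m\in\mathcal M(N)$ has support $[0,4]$.

Likewise, the distribution of $\mathbf x$ in the state $f_{y_s}f_{y_{s'}}$ is the image under squaring of the measure in Lemma \ref{mom}(3). It has an atom at $y_{s+s'}^2$.
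\end{pf}

\subsection{Tensor products of Temperley--Lieb modules}
It is convenient to use the unshaded Temperley--Lieb category $\mathcal T$ with loop value $\delta$. Its generator is $X=X_1$, and its irreducibles are $X_j=U_j(X)$. Its affine morphisms are spanned by Temperley--Lieb diagrams in the annulus.

For each $s\in[0,h]$ there is an affine module $V_s$ generated by a unit vector of weight zero on which $X$ acts as $y_s$; see \cite{DFY,GJ,PV}. It is unique up to isomorphism, and $\bar V_s\cong V_s$. We call a module $W$ {\em tempered} if the spectrum of $X$ on $W(\one)$ lies in $[-2,2]$. This includes the case $W(\one)=0$.

\begin{lem}\label{temp}
If $W$ is tempered and $V$ is any affine module, then $W\ot V$ and $V\ot W$ are tempered.
\end{lem}
\begin{pf}
We use the twisted spin chain representations (see \cite{PS}). Let $\Phi$ be the unitary fiber functor with $\Phi(X)=\C e_+\oplus\C e_-$ which sends the cup to $q^{1/2}e_+\ot e_-+q^{-1/2}e_-\ot e_+$. All morphisms preserve the total spin $\mathsf s$, where $e_\pm$ has spin $\pm1$.

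For $|z|=1$ and $T\in\Hom(Y\ot A,B\ot Y)$, let $\pi_z(T):\Phi(A)\to\Phi(B)$ be the ordinary partial trace of $\Phi(T)(z^{\mathsf s}\ot1)$ over $\Phi(Y)$. By cyclicity and multiplicativity of the trace, $\pi_z$ is well defined on affine morphisms and respects their composition. It preserves total spin. For $Y=X_j$ we have $\|\pi_z(T)\|\leq(j+1)\|T\|$.

The module $W$ is generated by vectors $v\in W(X^{\ot k})$ which are orthogonal to the submodule generated in lower weights. Such a $v$ is killed by every diagram that factors through a lower weight. So is $e=e_+^{\ot k}$, by conservation of spin. For $k\geq1$, the remaining diagrams of weight $k$ are the powers of the rotation, which is unitary on $W(X^{\ot k})$ and multiplies $e$ by $z$. For $k=0$, they are the powers of $X$, and $\pi_z(X)=z+z^{-1}$. Since $W$ is tempered, in both cases there is a positive measure $\mu$ on the circle with
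\[
\ip{av}v=\int\ip{\pi_z(a)e}{e}\,d\mu(z)
\]
for all affine endomorphisms $a$ of weight $k$.

For a fixed affine morphism $b$, the matrices $\pi_z(b)$ and $\pi_z(b^*)$ are bounded in $z$. So the vectors $w=bv$, which are total in each space $W(A)$ with $A=X^{\ot m}$, satisfy
\begin{equation}\label{decay}
|\ip{[T]w}w|\leq C_w(j+1)\|T\|\qquad\text{for all }j\text{ and }T\in\Hom(X_j\ot A,A\ot X_j).
\end{equation}

The vectors $\zeta=(w\ot u)R$, with such $w$, $u\in V(A)$ and $R\in\Hom(\one,A\ot A)$, are total in $(W\ot V)(\one)$. By \eqref{prod}, $\Tr\varphi_\zeta(X_j)=\Tr(T^*\varphi_w(X_j))$, where $T^*$ is the partial trace over the last copy of $A$ of
\[
(1\ot R)(R^*\ot1)(1\ot\varphi_u(X_j)).
\]
Thus $\|T\|\leq d(A)\|R\|^2\|u\|^2$, independently of $j$. By \eqref{coef} and \eqref{decay}, the spectral measure of $\zeta$ has moments $O(j+1)$. Lemma \ref{mom}(1) shows that $W\ot V$ is tempered. For $V\ot W$, take the partial trace on the other side.
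\end{pf}

The next statement is an analogue of the classical rule for tensor products of complementary series; compare \cite{Rep}.

\begin{lem}\label{fusion}
Let $s,s'\in(0,h)$. If $s+s'\geq h$, then $V_s\ot V_{s'}$ is tempered. Otherwise it is the direct sum of $V_{s+s'}$ and a tempered module.
\end{lem}
\begin{pf}
The space $V_s(X_k)$ is zero for odd $k$. For even $k$ it has dimension at most one, since the Jones--Wenzl projection kills every diagram from weight $0$ to weight $k$ except the one with all caps nested around the hole. When the space is nonzero, choose an isometry $v_k$ in it; otherwise put $v_k=0$. Set
\[
\psi_{kl}=(v_l^*\ot1)\sigma_X(1\ot v_k)\in\Hom(X\ot X_k,X_l\ot X).
\]
This space is zero if $|k-l|>2$ and one dimensional if $l=k+2$. If $\psi_{k,k+2}=0$, then the ranges of $v_0,\dots,v_k$ span a submodule containing the generator, and so $v_l=0$ for all $l>k$. Define $v_k'$ and $\psi'_{kl}$ in the same way for $V_{s'}$.

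The nonzero vectors $\zeta_k=(v_k\ot v_k')R_k$, where $R_k:\one\to X_k\ot X_k$ is the duality map, form an orthogonal basis of $(V_s\ot V_{s'})(\one)$. Their indices form an initial segment of the even integers. Up to conjugation, $\ip{X\zeta_k}{\zeta_l}$ is the trace pairing of $\psi_{kl}$ with the rotation of $\psi_{kl}'$. This pairing is nondegenerate. So $X$ is tridiagonal in this basis, with nonzero off-diagonal entries, and $\zeta_0$ is a cyclic vector for it.

By \eqref{prod}, the spectral measure of $\zeta_0$ has the moments $\gamma_j$ of Lemma \ref{mom}(3). If $s+s'\geq h$, it is supported on $[-2,2]$. Otherwise the only spectrum outside $[-2,2]$ is a simple eigenvalue $y_{s+s'}$. The eigenvector generates a copy of $V_{s+s'}$, whose orthogonal complement is tempered.
\end{pf}

\subsection{Proof of Theorem \ref{list}}
Suppose that $\Theta_\omega(N\subset M)$ is nonempty. By \eqref{angles} and Proposition \ref{restr}, it contains $[\arccos(2/\delta),\pi/2)$. Moreover, the set $S=\{s\in(0,h]:y_s^2\in\Sp\cH(N)\}$ is closed in $(0,h]$, contains $h$, and is closed under truncated addition. If $\inf S=0$, then $S=(0,h]$ and we are in case (2). Otherwise we are in case (3). The assertion about hyperfinite subfactors follows from Proposition \ref{hyp}.

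Conversely, a realization of $\mathcal T$ on $N$ gives a subfactor $N\subset M$ with $L^2(M)=X\ot X$, index $\lambda$ and principal graph $A_\infty$. On $L^2(N_\omega)$ we have $\mathbf x=X^2$.

Given $S$ as in (3), let $S_0$ be a countable dense subset containing $h$, and apply Proposition \ref{real} to $W=\bigoplus_{s\in S_0}V_s$. By Lemmas \ref{temp} and \ref{fusion}, every tensor power of $W\oplus\bar W$ is a direct sum of tempered modules and modules $V_s$ with $s\in S$. Hence
\[
\{y_s^2:s\in S\}\cup\{\lambda\}\ \subset\ \Sp\cH(N)\ \subset\ [0,4]\cup\{y_s^2:s\in S\}\cup\{\lambda\}.
\]
By Proposition \ref{restr}, the second inclusion is an equality. This realizes (3). For (2), take $S_0$ dense in $(0,h]$. For (1), take $W=\one$.\qed

\begin{cor}
Let $N\subset M$ be a hyperfinite subfactor of index $\lambda>4$ with principal graph $A_\infty$. Its smallest central sequence angle is at most $\arccos(2/\sqrt\lambda)$. If that angle is zero, then every angle in $[0,\pi/2)$ occurs. For each positive angle $\theta$, there is an angle $\theta'$ with $\sin^2\theta<\sin^2\theta'<2\sin^2\theta$.
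\end{cor}
\begin{pf}
Only the last statement needs an argument, and only for $\theta=\theta(s)$ with $0<s<h$. The function $s\mapsto\sin^2\theta(s)$ is increasing and strictly concave, and vanishes at $0$. So we may take $\theta'=\theta(\min(2s,h))$.
\end{pf}

In \cite[Theorem 1.3]{BN}, the angles with $\alpha\leq\sin^2\theta<3\alpha/2$ are prescribed arbitrarily. The corollary shows that $3/2$ cannot be replaced by $2$ there.

\vspace{3mm}
\begin{center}{\bf Some questions.}\end{center}

Which of the nonempty sets in Theorem \ref{list} occur for hyperfinite subfactors? We do not know this even for the smallest one, $[\arccos(2/\delta),\pi/2)$.

More generally, suppose that a non-amenable $P$ comes from a hyperfinite subfactor. Can the example with $M'\cap N^\omega=\C$ in Theorem \ref{amen} be chosen hyperfinite? Such a subfactor would not be isomorphic to its tensor product with the hyperfinite factor, so a positive answer would prove Popa's conjecture.

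\end{document}
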